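\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$\medskip}
\newcommand{\ex}{\mathbf}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Cu}{C^{\infty,\underline 1}}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\bar{\mathsf D}}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Sharp regularity]{Holomorphic curves in exploded manifolds: logarithmic expansions and sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker proved that transverse solutions of the $\dbar$ equation on a family of exploded curves have regularity $\Cu$, and suggested that they might be smooth when the almost complex structure is $\dbar\log$ compatible. We show that in this case, near a node $xy=t$, a solution is a smooth function of $x$, $y$, $t\log\abs x$, $t\log\abs y$, the parameters, and the functions $t_i\log\abs{t_i}$ belonging to the other nodes. The first logarithmic coefficient is a value of the Nijenhuis tensor, so gluing is in general not even Lipschitz in $t$. We also prove a complete expansion for any equation with smooth coefficients, over any exploded base.
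\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A node of a holomorphic curve is smoothed by replacing $\{xy=0\}$ with $\{xy=t\}$. For an integrable target, a regular nodal curve can be smoothed holomorphically in $t$; see Robbin, Ruan and Salamon \cite{RRS}. For an almost complex target, the available results on the dependence on $t$ are decay estimates. Fukaya, Oh, Ohta and Ono \cite{FOOO} and Li and Sheng \cite{LS} prove that derivatives of the gluing map decay exponentially in the length of the neck. Differentiable structures are then obtained by changing the gluing parameter \cite{Cas,FOOO,HWZ}, or by working relative to the space of domains \cite{Swa}. Pardon \cite{Pardon} outlines a general approach using log smooth manifolds.

The strongest result that we know is due to Parker \cite{reg}. It holds for families of curves over any exploded manifold, and gives regularity $\Cu$. For one node, this means that the glued curve approaches the nodal one at the rate $\abs t^{\delta}$ for every $\delta<1$, along with all its derivatives by $t\partial_t$ and $\bar t\partial_{\bar t}$.

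Opinions have differed about what lies beyond these estimates. A footnote in section 1.4 of \cite{reg} suggests that smoothness might hold for $\dbar\log$ compatible almost complex structures, a class containing every almost complex structure on a smooth manifold. The introduction of \cite{FOOO} judges it likely that the Kuranishi map or the coordinate changes are not smooth in $t$. In \cite{RRS} it is asked whether the boundary values of holomorphic necks, for all $t$ together, form a smooth manifold when the target is only almost complex.

This paper replaces the decay estimates by an expansion to all orders. The glued curves are smooth functions of a short, explicit list of functions, some of which involve logarithms. We compute the first logarithmic coefficient, and deduce that smoothness in $t$ fails. The expansions are asymptotic; we make no claim about convergence, and we do not treat boundary nodes.

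Several of the methods are borrowed. Describing a neck by the Hardy decomposition of its boundary values comes from \cite{RRS}, and matching solutions on overlapping pieces is the idea behind the alternating method used in \cite{FOOO}. Constructing a formal solution, summing it, and then removing a rapidly decreasing error is a standard scheme. Melrose and Zhu \cite{MZ} use it to obtain expansions with logarithms for the constant curvature metrics on the fibers of a Lefschetz fibration. The logarithms here arise from resonances, as they do in the passage of an ordinary differential equation near a resonant saddle; see \cite{IY}.

\subsection{Statement of results}

We use the setting of \cite{reg}, and the language of \cite{iec}. Let $\hat{\ex C}\to\ex F$ be a smooth family of exploded curves, let $X$ be a smooth complex vectorbundle over $\hat{\ex C}$, and let $Y$ be the bundle of vertical $(0,1)$-forms with values in $X$. Sections of $X$ are required to vanish at finitely many marked points, which avoid the edges. In a complex trivialization of $X$, with $d$ the vertical derivative, the operator is
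\begin{equation}\tag{$\star$}\label{star}
\dbar\nu=E(\nu)+\tfrac12\bigl(H'(\nu)\,d\nu+iH'(\nu)\,d\nu\circ j\bigr).
\end{equation}
Here $j$, $E$ and $H'$ are $\Cu$, the form $E$ vanishes on edges, $H'(\nu)$ is an invertible real-linear map, and $H'(0)$ is the identity. The connection form has been absorbed into $E$. Write $D\dbar(f)$ for the linearization at the zero section over a curve $f\in\ex F$. It maps $\Cu$ sections of $X$ to $\Cu$ sections of $Y$ that vanish on edges. Let $V$ be spanned by finitely many $\Cu$ sections $v_i$ of $Y$, which vanish on edges and are linearly independent on each curve.

\begin{thm}[Parker {\cite[Theorem 1.3]{reg}}]\label{parker}
Suppose that the zero section over $f$ satisfies $\dbar 0\in V(f)$, and that $D\dbar(f)$ is injective with image complementary to $V(f)$. Then over a neighborhood of $f$ there is a $\Cu$ section $\nu$ of $X$, vanishing over $f$, with
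\[\dbar\nu=\sum\lambda_iv_i\]
for real functions $\lambda_i$ on the base. On each curve, $\nu$ is the only such solution near $0$.
\end{thm}

Fix an allowable collection of coordinate charts around $f$; see \cite[Definition 2.16]{reg}. Away from the edges, these charts identify the family and the bundle $X$ with products. Near the $i$th node there are coordinates $x,y$ with $xy=t$, where the gluing parameter $t=t_i$ is a smooth function on $\ex F$ vanishing at $f$. Near an external edge there is a single coordinate $x$, vanishing on the edge; in formulae we then omit all terms involving $y$ or $t$. Put
\[\ell_z=\log\abs z^2,\qquad \D=x\partial_x-y\partial_y,\qquad \Db=\bar x\partial_{\bar x}-\bar y\partial_{\bar y}.\]
The vertical tangent bundle of an edge chart is trivialized by $\D$, and the $(0,1)$ vectors for $j$ are spanned by $\Db_j=\Db-\mu\D$. The function $\mu$ vanishes on edges.

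\begin{defn}\label{class}
Let $K\geq0$ be an integer. Below, $\epsilon$ stands for any smooth real function on $\ex F$ that vanishes wherever the gluing parameter in question vanishes. The \emph{base generators} are the smooth functions on $\ex F$, together with the following functions for each node:
\[t\ell_t^k\quad(k\leq 2K+1),\qquad \epsilon\ell_t^k\quad(k\leq K).\]
The \emph{edge generators} in an edge chart are
\begin{equation}\label{gens}
x\ell_x^k,\ y\ell_y^k\ \ (k\leq K),\qquad t\ell_x^k\ell_y^l\ \ (k+l\leq 2K+1),\qquad \epsilon\ell_x^k\ell_y^l\ \ (k+l\leq K).
\end{equation}
Each is set equal to $0$ where its first factor is $0$. A function has \emph{class $\LL_K$} if, in each chart, it is a smooth function of finitely many generators and the fiber coordinates. In an edge chart, $I_K$ is the ideal generated by the functions $\Db g$, for $g$ an edge generator or the conjugate of one.

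The \emph{equation has class $\LL_K$} if $j$, $E$, $H'$ and the $v_i$ have class $\LL_K$, and in each edge chart $\mu$, $E(\Db_j)$ and $v_i(\Db_j)$ lie in $I_K$. For $E$ and $H'$, the value of $\nu$ counts as a further fiber coordinate.
\end{defn}

\begin{thm}\label{main}
In Theorem \ref{parker}, suppose that the equation has class $\LL_K$. Then $\nu$ and the $\lambda_i$ have class $\LL_K$ over a neighborhood of $f$.
\end{thm}

Some hypothesis on the coefficients is needed, since every $\Cu$ section solves an equation with $\Cu$ coefficients. The main applications are to smooth coefficients.

\begin{cor}\label{smooth data}
\begin{enumerate}
\item If $j$, $E$, $H'$ and the $v_i$ are smooth, then $\nu$ and $\lambda$ have class $\LL_1$.
\item Consider the $\dbar$ equation on variations of a smooth family of curves $\hat f$ in a family of exploded manifolds $(\hat{\ex B},J)$, written using a smooth trivialization. Suppose that $J$ and $j$ are smooth and $\dbar\log$ compatible. Suppose that the $v_i$, and any simple perturbation of $\dbar$, are smooth and vanish near the edges. Then $\nu$ and $\lambda$ have class $\LL_0$. That is, away from the nodes
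\[\nu=\Phi\bigl(z,\ \beta,\ t_1\log\abs{t_1},\dots,t_N\log\abs{t_N}\bigr),\]
where $\Phi$ is smooth, $z$ is a fiber coordinate, and $\beta$ is a list of smooth functions on $\ex F$. Near a node the same holds with $z$ replaced by $(x,\,y,\,t\log\abs x,\,t\log\abs y)$.
\end{enumerate}
\end{cor}

The terms in (2) are recalled in section \ref{setup}. The compatibility conditions hold whenever the target is a smooth manifold and the coordinates on edge charts are fiberwise holomorphic. Taylor's theorem turns (2) into an expansion in the terms $t^a\bar t^b(\log\abs t)^k$ with $k\leq a+b$, jointly in all gluing parameters. Section \ref{L1 sharp} shows that the extra logarithms in (1) do occur, including the cubic ones.

We next identify the first logarithm in (2). Our convention for the Nijenhuis tensor is $N(v,w)=[Jv,Jw]-J[Jv,w]-J[v,Jw]-[v,w]$.

\begin{thm}\label{nijenhuis}
In Corollary \ref{smooth data}(2), let the target be a smooth almost complex manifold, with no perturbation. Suppose that $f$ has one node, that $x$ and $y$ are fiberwise holomorphic, and that the gluing parameter $t$ is the coordinate on $\ex F\subset\ex T^1_{[0,\infty)}$. Let $a$ and $b$ be the derivatives of $f$ at the node along the real $x$ and $y$ axes. Then away from the node, with all fiberwise derivatives,
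\[\nu=W(t\log\abs t)+O(\abs t).\]
Here $W(\sigma)$ is real-linear in $\sigma\in\mathbb C$. It is the unique smooth section over the normalization of $f$ that vanishes at the marked points, satisfies $D\dbar(f)W(\sigma)\in V(f)$, and has
\[W_-(\sigma)(0)-W_+(\sigma)(0)=\tfrac12N(a,\sigma b),\]
where $W_+$ and $W_-$ are its restrictions to the $x$-disc and the $y$-disc.
\end{thm}

\begin{cor}\label{not smooth}
In Theorem \ref{nijenhuis}, $\nu$ is $O(\abs t)$ away from the node if and only if $N(a,b)=0$. If $N(a,b)\neq0$, and $t(\tau)$ is a smooth path with $t(0)=0$ along which $\nu$ is smooth, then $t(\tau)$ vanishes to infinite order at $0$.

This happens, with $V=0$, for a family of conics in $\mathbb{CP}^2$ with a tame almost complex structure. There are also such examples in which the obstruction map $\lambda$ is not Lipschitz in $t$.
\end{cor}

So the improvement to smoothness suggested in \cite{reg} is false, and a gluing profile that is flat at $0$, such as those of \cite{FOOO,HWZ}, cannot be avoided.

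Our last result answers the question from \cite{RRS}. Let
\[Z_t=\{(x,y):\abs x\leq1,\ \abs y\leq 1,\ xy=t\}.\]
Let $J$ be an almost complex structure on a convex open set $U\subset\mathbb C^n$. Assume that $J$ and its derivative are bounded, and that $J$ is uniformly tamed by the standard symplectic form. Any almost complex manifold has such charts. For $s\geq1$, let
\[\mathcal N\subset\mathbb C\times H^s(S^1,\mathbb C^n)\times H^s(S^1,\mathbb C^n)\]
be the set of triples $(t,u|_{\abs x=1},u|_{\abs y=1})$ with $\abs t<1$ and $u:Z_t\to U$ a $J$-holomorphic map of class $H^{s+1/2}$. For the standard complex structure, $\mathcal N$ is a smooth submanifold \cite[Lemma 5.14]{RRS}.

\begin{thm}\label{cauchy data}
If $N\neq0$ at $q\in U$, then $\mathcal N$ is not a $C^1$ submanifold near $(0,q,q)$.
\end{thm}

Theorem \ref{main} is proved at the end of section \ref{analysis}, and the last three statements are proved in section \ref{logs}.

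\subsection{Geometric setup}\label{setup}

We first put the equation in the form used in the rest of the paper.

\begin{lemma}\label{local form}
Suppose that the equation has class $\LL_K$. In an edge chart, for $\nu$ small, $\dbar\nu=\sum\lambda_iv_i$ is equivalent to
\begin{equation}\label{neck eq}
\Db\nu=A(\nu)+Q(\nu)\Db\bar\nu+B(\nu)\nabla\nu,\qquad \nabla\nu:=(\D\nu,\D\bar\nu),
\end{equation}
where $A$ is a vector, affine in $\lambda$, and $Q$ and $B$ are complex matrices. All have class $\LL_K$, the entries of $A$ and $B$ lie in $I_K$, and $Q(0)=0$.
\end{lemma}

\pf Write $H'w=H_1w+H_2\bar w$. A $(0,1)$-form is determined by its value on $\Db_j$, and the value of \eqref{star} is $E(\Db_j)+H_1\Db_j\nu+H_2\Db_j\bar\nu$. So we can take $Q=-H_1^{-1}H_2$, $B\nabla\nu=\mu(\D\nu-Q\D\bar\nu)$, and $A=H_1^{-1}(\sum\lambda_iv_i-E)(\Db_j)$.
\stop

In the geometric situation, $X=\hat f^*T_{vert}\hat{\ex B}$. A trivialization consists of a map $\mathcal F:X\to\hat{\ex B}$ extending $\hat f$, and a complex isomorphism of $\mathcal F^*T_{vert}\hat{\ex B}$ with the pullback of $X$; see \cite[Definition 1.4]{reg}. The operator is $\dbar(\mathcal F\circ\nu)$, transported by this isomorphism, and a simple perturbation adds a term of order zero. By \cite[Lemma 1.7]{reg} it has the form \eqref{star}, and $E(w)$ is its value on the constant section $w$.

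Following \cite[section 3]{cem}, a vertical one-form is \emph{generated by functions} if it is locally a finite sum $\sum h\,dh'$ with $h,h'$ smooth. An almost complex structure is \emph{$\dbar\log$ compatible} if $\dbar\log\tilde z$ is generated by functions for every local exploded function $\tilde z$.

\medskip
\noindent\emph{Proof of Corollary \ref{smooth data} from Theorem \ref{main}: }
(1) Let $c$ be one of $\mu$, $E(\Db_j)$, $v_i(\Db_j)$. We must show that $c\in I_1$. Now $c$ is a smooth function of $x$, $y$, the value of $\nu$, and finitely many real coordinates and smooth monomials on the base. Since $x,\bar x,y,\bar y\in I_1$, it is enough to treat the function $c_0$ obtained by setting $x=y=0$. At an external edge, $c_0=0$. At a node, $c_0$ vanishes wherever $t$ does.

For a stratum $S$ of the base, let $e_S$ be the operation of setting to zero the monomials that vanish on $S$; compare \cite[section 2.1]{reg}. If $t$ vanishes on $S$, then $e_Sc_0=0$ on the base. Hence $c_0=\prod(1-e_S)c_0$ on the base, where the product is over these strata. Regard the right side as a function of independent real variables. It vanishes on the coordinate subspace defined by each $e_S$. By Hadamard's lemma, applied one variable at a time, it lies in the ideal generated by those products of coordinates that vanish on all these subspaces. Each such product is a smooth function $\epsilon$ vanishing wherever $t$ does, and $\epsilon=\Db(\epsilon\ell_x)\in I_1$.

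(2) If $\theta$ is generated by functions, then $\theta(\Db)\in I_0$. Let $\tilde x$ be the exploded coordinate with smooth part $x$. The form $\dbar_j\log\tilde x$ takes the value $-\mu/(1-\abs\mu^2)$ on $\Db$, so $\mu\in I_0$. Hence $\theta(\Db_j)\in I_0$ whenever $\theta$ is generated by functions.

The components of $E(w)(\Db_j)$ are values on $\Db_j$ of pullbacks by $\mathcal F(w,\cdot)$ of $(1,0)$-forms on the target. These forms are spanned by the forms $d\log\tilde z-\dbar\log\tilde z$ and the conjugates of the forms $\dbar\log\tilde z$, for exploded functions $\tilde z$. Forms generated by functions pull back to forms generated by functions, so only $d\log\tilde z$ needs attention. The pullback of $\tilde z$ is $h\tilde x^n$ times a function on the base, with $h$ smooth and nonvanishing. It contributes $h^{-1}\Db_jh-n\mu$, which lies in $I_0$.
\stop

\section{Some functions on a neck}\label{functions}

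We treat a single node, with $t$ and $\epsilon$ as independent variables. Everything else, including the other nodes, will enter through a parameter in a Banach space.

\subsection{The algebra $\LL$}

Fix $K$, a number $0<\kappa\leq\frac12$, an irrational number $0<\delta<\kappa/2$, and a ball $P$ about $0$ in a real Banach space. For $0<t_0\leq\frac14$, let
\[\Omega=\{(x,y,\epsilon)\in\mathbb C^2\times\mathbb R^m:\ 0<\abs x,\abs y\leq1,\ \abs t<t_0,\ \abs\epsilon<\abs t^\kappa\},\qquad t:=xy.\]
Let $g$ be the finite list \eqref{gens}, with $\epsilon$ running over the coordinates of $\mathbb R^m$. We say that an entry of $g$, or its conjugate, has type $x$, $y$, $t$ or $\epsilon$ according to its first factor.

Let $\LL$ be the algebra of functions $\Phi(g,p)$ on $\Omega\times P$. Here $\Phi$ is a smooth function of $p\in P$ and of independent variables $g$ with $\abs x,\abs y\leq1$, and each derivative of $\Phi$ is bounded on bounded sets. Whenever we say that something depends smoothly on $p$, we include such bounds. We use the same notation for vector-valued functions. The algebra $\LL$ is closed under composition with smooth functions, and under $\D$ and $\Db$.

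Let $\LL^+$ be the subalgebra using only $p$ and the generators of type $x$, and define $\LL^-$ likewise using $y$. Letting $t$ tend to $0$ restricts $u\in\LL$ to $Z_0$. The restriction is a pair $u_\pm\in\LL^\pm$ with a common value $u(0)$ at the node.

Let $I\subset\LL$ be the ideal generated by $\Db\LL$. Since $\Db\ell_x=1$ and $\Db\ell_y=-1$, it is generated by
\begin{equation}\label{Igens}
\begin{gathered}
\bar x\ell_x^k\text{ and }\bar y\ell_y^k\text{ for }k\leq K,\text{ and the entries of $g$ and $\bar g$}\\
\text{with fewer logarithms than the maximum for their type.}
\end{gathered}
\end{equation}

A \emph{monomial} is a product of entries of $g$ and $\bar g$. It is an \emph{$I$-monomial} if it can be written with a factor from \eqref{Igens}. A monomial has the form
\[M\ell_x^k\ell_y^l,\qquad M=x^a\bar x^by^c\bar y^d\epsilon^e.\]
Its \emph{degree} is $a+b+c+d+\abs e$. Its \emph{$x$-order} is $a+b+\abs e$, its \emph{$y$-order} is $c+d+\abs e$, and its \emph{order} is the smaller of these two.

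Let $\gamma$ be the list of generators of types $t$ and $\epsilon$, together with the products of a generator of type $x$ and one of type $y$, conjugates included. Let $\JJ\subset\LL$ be the ideal generated by $\gamma$. Each entry of $\gamma$ has both orders equal to $1$. A monomial has order at least $r$ exactly when it is a product of $r$ entries of $\gamma$ and another monomial. The ideals $\JJ^r$ are preserved by $\D$ and $\Db$, and their elements are $O(\abs t^{2r\delta})$. Hadamard's lemma gives
\begin{equation}\label{hadamard}
u-u_+-u_-+u(0)\in\JJ\qquad\text{for all }u\in\LL.
\end{equation}
In particular, $\JJ$ consists of the elements of $\LL$ that vanish on $Z_0$.

\subsection{Expansions at the node}

The Taylor series of $\Phi$ at $g=0$ gives the \emph{expansion} of $u=\Phi(g,p)$. This is a formal sum of monomials, finitely many of each degree, with coefficients smooth in $p$. It does not depend on the choice of $\Phi$, because it can be read off from the asymptotics of $u(\tau x,\tau y,\tau\epsilon)$ as $\tau\to0$. Elements of $I$ expand in $I$-monomials, and elements of $\JJ^r$ expand in monomials of order at least $r$. Conversely, by Borel's lemma, any formal sum of monomials of order at least $r$ is the expansion of an element of $\JJ^r$. We can cut off this element so that it vanishes near $\abs x=1$ and $\abs y=1$.

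The next lemma is the reason for the exponent $2K+1$ in Definition \ref{class}.

\begin{lemma}\label{primitive}
Every $I$-monomial $M\ell_x^k\ell_y^l$ is $\Db$ of a linear combination of monomials with the same $M$.
\end{lemma}

\pf Let $\mathcal W$ be the span of those $\ell_x^k\ell_y^l$ for which $M\ell_x^k\ell_y^l$ is a monomial. Then $\mathcal W$ is closed under differentiation in $\ell_x$ and $\ell_y$, and $\Db$ acts on $M\mathcal W$ by
\[(b-d)+\partial_{\ell_x}-\partial_{\ell_y}.\]
If $b\neq d$, this is invertible. So assume that $b=d$, and by symmetry that $a\geq c$. Then $M=x^{a-c}t^c\bar t^b\epsilon^e$. Put
\[n=(2K+1)(b+c)+K\abs e,\qquad n'=n+K(a-c).\]
Suppose that a factorization of $M\ell_x^k\ell_y^l$ has $i$ factors of type $t$. Then $i\leq b+c$, and there are $a+b-i$ factors of type $x$ and $b+c-i$ of type $y$. Counting logarithms gives
\[l\leq n,\qquad k+l\leq n'-(b+c-i).\]
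Conversely, the factorization with $i=b+c$ realizes all $k,l$ with $l\leq n$ and $k+l\leq n'$.

If $k+l=n'$, then $i=b+c$, so there is no factor $\bar x\ell_x^{k'}$ or $\bar y\ell_y^{k'}$, and every factor has the maximal number of logarithms. Hence an $I$-monomial has $k+l<n'$.

In the variables $\ell_x$ and $\ell_t=\ell_x+\ell_y$, the space $\mathcal W$ consists of the polynomials of total degree at most $n'$ and of degree at most $n$ in $\ell_t$. The operator is differentiation in $\ell_x$ at fixed $\ell_t$. Integration in $\ell_x$ gives the required primitive.
\stop

\begin{lemma}\label{leading}
Suppose that $u\in\JJ^r$ has zero expansion. Then, modulo $\JJ^{r+1}$, it is a finite sum of terms
\[\sigma\cdot\bigl(\phi_+(x,p)+\phi_-(y,p)\bigr),\]
where $\sigma\in\JJ^r$ is real and constant on each fiber $Z_t$, and $\phi_\pm$ are smooth and vanish to infinite order at the origin of the disc.
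\end{lemma}

\pf Write $u=\sum m_iu_i$, with each $m_i$ a product of $r$ entries of $\gamma$. By \eqref{hadamard}, $u$ is congruent modulo $\JJ^{r+1}$ to $u^0+u^++u^-$, where
\[u^0=\sum m_iu_i(0),\qquad u^\pm=\sum m_i\bigl((u_i)_\pm-u_i(0)\bigr).\]
In $u^0$, both orders equal $r$. In the expansion of $u^+$, the $y$-order is $r$ and the $x$-order is larger, and in that of $u^-$ the reverse holds. These three sets of monomials are disjoint, and none occurs in the expansion of an element of $\JJ^{r+1}$. So all three expansions vanish, and in particular $u^0=0$.

In $u^+$, substitute $y=t/x$ and $\ell_y=\ell_t-\ell_x$. This gives $u^+=\sum_\sigma\sigma\phi_\sigma(x,p)$, a sum over distinct functions
\[\sigma=t^c\bar t^d\epsilon^e\ell_t^k,\qquad c+d+\abs e=r,\qquad k\leq(2K+1)(c+d)+K\abs e.\]
Each such $\sigma$ lies in $\JJ^r$. Each $\phi_\sigma$ is a finite sum of elements of $\LL^+$ multiplied by integer powers of $x$ and $\bar x$ and nonnegative powers of $\ell_x$. The substitution is invertible, so the expansion of each $\phi_\sigma$ vanishes. By Taylor's theorem, $\phi_\sigma$ and all its derivatives vanish to infinite order at $0$. Now split $\sigma$ into real and imaginary parts, and treat $u^-$ in the same way.
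\stop

\subsection{Boundary values and summation}

For a function $u$ on $Z_t$, let $\Pi u=(h_+,h_-)$, where $h_+(x)$ is the part of $u|_{\abs x=1}$ with Fourier modes $x^n$, $n\geq0$, and $h_-(y)$ is the part of $u|_{\abs y=1}$ with modes $y^n$, $n>0$. We regard $h_\pm$ as holomorphic functions on the disc. On every $Z_t$, we have $\Pi(h_+(x)+h_-(y))=(h_+,h_-)$.

\begin{lemma}\label{extension}
Let $w$ be a function on $Z_0\times P$, continuous at the node, with $w_\pm\in\LL^\pm$. Then $w$ has an extension $\tilde w\in\LL$ with $\Pi\tilde w=\Pi w$ on every fiber.
\end{lemma}

\pf Put $w'=w_++w_--w(0)\in\LL$. On $\abs x=1$, each entry of $g$ is a smooth function of $x$ and the fiberwise-constant functions $t\ell_t^k$, $k\leq2K+1$, and $\epsilon\ell_t^k$, $k\leq K$. The same holds on $\abs y=1$. These fiberwise-constant functions lie in $\LL$, and the Fourier projections preserve smoothness. So $\Pi w'=(h'_+,h'_-)$ with $h'_+(x)+h'_-(y)\in\LL$. If $\Pi w=(h_+,h_-)$, take $\tilde w=w'+(h_+-h'_+)(x)+(h_--h'_-)(y)$.
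\stop

Call a smooth function on $\Omega\times P$ \emph{tempered} if each of its derivatives is bounded by a constant times a negative power of $\abs t$. Elements of $\LL$ are tempered.

\begin{lemma}\label{summation}
Let $u$ be tempered. Suppose that for each $r\geq1$ there is $U_r\in\LL$ with $U_{r+1}-U_r\in\JJ^r$ and $u-U_r=O(\abs t^{r\delta})$. Then, where $\abs t<t_0/4$, $\abs\epsilon<\abs t^\kappa/4$ and $p\in\frac12P$, the function $u$ agrees with an element of $\LL$ having the same restriction to $Z_0$ as $U_1$.
\end{lemma}

\pf Let $\chi$ denote a cutoff function, equal to $1$ on the ball of radius $\frac14$ and supported in the ball of radius $\frac12$. Write $U_{r+1}-U_r$ as a homogeneous polynomial of degree $r$ in $\gamma$, with coefficients smooth in $(g,p)$. If $c_r\to0$ quickly enough, then, as in Borel's lemma,
\[U=U_1+\sum_r\chi(\gamma/c_r)(U_{r+1}-U_r)\]
converges to a smooth function of the independent variables $(\gamma,g,p)$, and $U-U_r=O(\abs\gamma^r)$. So $U\in\LL$, and $R=u-U$ is tempered and is $O(\abs t^N)$ for every $N$.

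Use polar coordinates in $x$ and $y$. On the region $\abs t\leq t_0/2$, $\abs\epsilon\leq\abs t^\kappa/2$, $p\in\frac12P$, approximate a derivative of $R$ of order $k$ by a one-sided difference quotient with step $\abs t^N$. The quotient decreases faster than any power of $\abs t$, and the error is $\abs t^N$ times a tempered bound for derivatives of order $k+1$. As $N$ is arbitrary, all derivatives of $R$ decrease faster than any power of $\abs t$. Therefore $\chi(t/t_0)\chi(\epsilon/\abs t^\kappa)R$, extended by zero, is a smooth function of $(x,y,\epsilon,p)$. Add it to $U$.
\stop

\section{Analysis of the $\dbar$ equation in families}\label{analysis}

\subsection{The boundary value problem on a neck}

Give $Z_t$ the cylindrical metric, with $x=e^{s+i\theta}$. Fix $0<\alpha<1$, put $\rho=\abs x^\delta+\abs y^\delta$, and define
\[\norm\phi_0=\norm{\rho^{-1}\phi}_{C^\alpha},\qquad \norm u_1=\sup\abs u+\norm{\D u}_0+\norm{\Db u}_0.\]
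On $Z_0$, these norms are taken over the two punctured discs, and $u$ is required to be continuous at the node. Give the boundary data $\Pi u$ the $C^{1,\alpha}$ norm. Every entry of $g$ is $O(\rho^2)$, so elements of $\LL$ have bounded $\norm\cdot_1$ norm, and elements of $I$ have bounded $\norm\cdot_0$ norm. Both norms are $O(\abs t^{r\delta})$ on $\JJ^r$, since $\rho\geq\abs t^{\delta/2}$.

\begin{lemma}\label{linear}
For any weight $0<\delta<1$, the map $u\mapsto(\Db u,\Pi u)$ is an isomorphism between these Banach spaces, and its inverse is bounded uniformly for $\abs t\leq\frac14$.
\end{lemma}

\pf Injectivity follows from Laurent series. The boundary data $(h_+,h_-)$ are attained by the holomorphic function $h_+(x)+h_-(y)$, whose norm is uniformly controlled. For $t\neq0$, use the Cauchy transform
\[T\phi(x)=\frac1\pi\int_{Z_t}\frac{x'}{x-x'}\,\phi(x')\,ds'd\theta'.\]
It satisfies $\Db T\phi=\phi$. It extends holomorphically to $\abs x<\abs t$ and to $\abs x>1$, and vanishes at infinity, so $\Pi T\phi=0$. The kernel is bounded away from the diagonal and locally integrable, and $\int\rho$ is uniformly bounded; this bounds $\sup\abs{T\phi}$. Away from the diagonal, the derivatives of the kernel are $O(e^{-\abs{s-s'}})$, while $\rho(s')\leq e^{\delta\abs{s-s'}}\rho(s)$. Near the diagonal, use the classical fact that the Cauchy transform on a smooth bounded domain maps $C^\alpha$ boundedly to $C^{1,\alpha}$, up to the boundary \cite[chapter I]{Vekua}. Together these bound $\norm{T\phi}_1$.

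For $t=0$, use the corresponding transform on each disc, and add a constant on the $y$-disc to make the values at the node agree.
\stop

Now let $A$, $Q$ and $B$ be smooth functions of $(g,u,p)$, with $u\in\mathbb C^n$. Assume that the entries of $A$ and $B$ are combinations of the generators \eqref{Igens} with smooth coefficients. Put
\[\mathcal Du=\Db u-A(u)-Q(u)\Db\bar u-B(u)\nabla u.\]
Then $\mathcal D$ maps $\LL$ to $I$. Call $\mathcal D$ \emph{small} if, on $Z_0$ at $u=0$ and $p=0$, we have $A=0$, and $\partial_uA$, $Q$ and $B$ have $\norm\cdot_0$ norm at most $c_0$. The constant $c_0$ is chosen small compared with the bounds in Lemma \ref{linear}. Let $h(p)=(h_+,h_-)$ be boundary data, smooth jointly in $p$ and the angle, with $h(0)=0$. We study
\begin{equation}\label{bvp}
\mathcal Du=0,\qquad\Pi u=h(p).
\end{equation}

\begin{lemma}\label{existence}
Suppose that $\mathcal D$ is small. There is $\eta>0$ such that the following hold once $P$ and $t_0$ are small enough. On each fiber, including $Z_0$, problem \eqref{bvp} has a unique solution with $\norm u_1\leq\eta$, and $\norm u_1\leq C(\abs p+\abs t^\delta)$. The linearization of $(\mathcal D,\Pi)$ at $u$ has a uniformly bounded inverse. Moreover,
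\begin{equation}\label{stability}
\norm{u-U}_1\leq C\norm{\mathcal DU}_0\qquad\text{whenever }\norm U_1\leq\eta\text{ and }\Pi U=h(p).
\end{equation}
\end{lemma}

\pf The map $\mathcal D$ is smooth from the $\norm\cdot_1$ norm to the $\norm\cdot_0$ norm, with uniform bounds on bounded sets. Apply \eqref{hadamard} to its coefficients at $u=0$, $p=0$. This shows that $\norm{\mathcal D0}_0\leq C(\abs p+\abs t^\delta)$, and that the derivative of $\mathcal D$ at $U$ differs from $\Db$ by an operator of norm at most
\[C_1c_0+C(\norm U_1+\abs p+\abs t^\delta),\]
where $C_1$ does not depend on the equation. All the claims follow from Lemma \ref{linear} and the contraction mapping theorem.
\stop

Let $\mathcal C$ be the space of smooth functions of $0<\abs x\leq1$ and $p\in P$ whose derivatives of all orders in $(s,\theta,p)$ are bounded.

\begin{lemma}\label{tempered}
The solution $u$ is tempered on $\Omega\times P$. On $Z_0$, the value $u(0)$ is smooth in $p$ and $u_+-u(0)\in\abs x^\delta\mathcal C$. The same holds for $u_-$.
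\end{lemma}

\pf Fix $t\neq0$. Pull back the problems on nearby fibers to $Z_t$ using the maps $(s,\theta)\mapsto(as,\theta+\psi)$, with $a$ near $1$. These maps preserve the decomposition of boundary values into Fourier modes. We obtain a family of equations on fixed Banach spaces. It depends smoothly on $a$, $\psi$, the argument of the gluing parameter, $\epsilon$ and $p$, and each of its derivatives is bounded by a negative power of $\abs t$. The linearization has a bounded inverse. So the implicit function theorem gives tempered bounds in $C^{1,\alpha}$ for all derivatives of the solution in these variables. The $\psi$-derivatives are the $\theta$-derivatives of $u$.

Since $Q$ and $B$ are small, the equation can be solved for $\partial_su$:
\[\partial_su=G_0(g,u,p)+G_1(g,u,p)\partial_\theta u.\]
Here $G_0$ and $G_1$ are smooth, and $G_0$ vanishes at $g=0$. Differentiating this identity bounds the remaining derivatives, by induction on the number of $s$-derivatives.

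On $Z_0$, argue in the same way using only $\psi$ and $p$. All derivatives in $\theta$ and $p$ now have bounded $\norm\cdot_1$ norm. The displayed identity shows that every derivative involving $s$ or $\theta$ is $O(\abs x^\delta)$.
\stop

\subsection{Regularity on the nodal fiber}

\begin{lemma}\label{disc}
The solution of \eqref{bvp} on $Z_0$ has $u_\pm\in\LL^\pm$. Let $L$ be the linearization of $\mathcal D$ at this solution, and let $\phi_\pm$ be as in Lemma \ref{leading}. Then the solution of $Lw=\phi_\pm$, $\Pi w=0$ on $Z_0$ also has $w_\pm\in\LL^\pm$.
\end{lemma}

\pf We use the following fact. Suppose that $w\in\mathcal C$ and $\Db w\in\abs x^{c}\mathcal C$, with $c>0$ not an integer. Then $w$ is a holomorphic polynomial, with coefficients smooth in $p$, plus an element of $\abs x^c\mathcal C$.

To see this, let $n$ be the integer part of $c$, and apply Lemma \ref{linear} with weight $c-n$. It shows that $T(x^{-n}\Db w)$ is a constant plus an element of $\abs x^{c-n}\mathcal C$. Here the higher derivatives are controlled because $T$ commutes with $\partial_\theta$ and $\partial_p$, and $\partial_s=2\Db-i\partial_\theta$. The difference $w-x^nT(x^{-n}\Db w)$ is bounded and holomorphic, so it has a Taylor expansion. This proves the fact.

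Write $u$ for $u_+$, and let $Q_0(p)$ be the value of $Q(u)$ at the node. The equation is
\[\Db(u-Q_0\bar u)=G(u):=A(u)+(Q(u)-Q_0)\Db\bar u+B(u)\nabla u.\]
As $Q_0$ is small, the map $w\mapsto w-Q_0\bar w$ is invertible, with an inverse of the form $w\mapsto C'w+C''\bar w$.

We claim that for each $k\geq1$, there is a finite combination $u_k$ of monomials in $\LL^+$ with $u-u_k\in\abs x^{k\delta}\mathcal C$. For $k=1$, this is Lemma \ref{tempered}. Suppose that it holds for $k$. The functions $\partial_uA$, $B$, $\partial_uB$, $Q(u)-Q_0$ and $\Db\bar u$ all lie in $\abs x^\delta\mathcal C$, and the same holds with $u_k$ in place of $u$. Hence $G(u)-G(u_k)\in\abs x^{(k+1)\delta}\mathcal C$. Also $G(u_k)\in I$, so by Taylor's theorem it is a finite combination of $I$-monomials, modulo $\abs x^{(k+1)\delta}\mathcal C$. Subtract from $u-Q_0\bar u$ the primitives given by Lemma \ref{primitive}, and apply the fact above with $c=(k+1)\delta$. This proves the claim for $k+1$.

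The $u_k$ determine a formal sum of monomials, which by Borel's lemma is the expansion of an element of $\LL^+$. The difference between $u$ and this element lies in $\abs x^N\mathcal C$ for all $N$, so it is smooth in $(x,p)$. Thus $u\in\LL^+$. The $y$-disc is the same.

The equation $Lw=\phi_\pm$ now has the form \eqref{neck eq}, because $\phi_\pm\in I$ and the terms of order zero in $L$ have coefficients in $I$. It is uniquely solvable for all $p\in P$ by Lemma \ref{existence}. The proof of Lemma \ref{tempered} on $Z_0$, and the argument just given, apply to it unchanged.
\stop

\subsection{Regularity on a neck}

\begin{thm}\label{neck}
Suppose that $\mathcal D$ is small. For $\abs t$ and $p$ small, and $\abs\epsilon<\abs t^\kappa/4$, the solution of \eqref{bvp} is given by an element of $\LL$. The restriction of this element to $Z_0$ is the solution there.
\end{thm}

\pf We construct $U_r\in\LL$ with
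\begin{equation}\label{approx}
\mathcal DU_r\in\JJ^r,\qquad \Pi U_r=h(p),\qquad U_{r+1}-U_r\in\JJ^r.
\end{equation}
Let $U_1$ be the extension of the solution on $Z_0$ given by Lemmas \ref{disc} and \ref{extension}. Then $\mathcal DU_1$ vanishes on $Z_0$, so it lies in $\JJ$. Let $L$ be the linearization of $\mathcal D$ at $U_1$. Suppose that $U_r$ has been found. Since $U_r-U_1\in\JJ$, Taylor's theorem gives
\begin{equation}\label{newton}
\mathcal D(U_r+w)\equiv\mathcal DU_r+Lw\mod\JJ^{r+1}\qquad\text{for }w\in\JJ^r.
\end{equation}

First we remove the expansion of the error at the node. Write
\[Lw=\Db(w-Q_0\bar w)-L'w,\qquad L'w=(Q(U_1)-Q_0)\Db\bar w+B(U_1)\nabla w+A_1w,\]
where $A_1$ is real-linear with entries in $I$. On expansions, $L'$ produces only $I$-monomials, raises the degree, and does not lower the order. The error $\mathcal DU_r$ lies in both $I$ and $\JJ^r$, so its expansion consists of $I$-monomials of order at least $r$. Lemma \ref{primitive} therefore lets us solve $Lw=-\mathcal DU_r$ formally, one degree at a time, using monomials of order at least $r$. Choose $w\in\JJ^r$ with this expansion, vanishing near the boundary.

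Now $\mathcal DU_r+Lw$ lies in $\JJ^r$ and has zero expansion. By Lemma \ref{leading}, it is congruent modulo $\JJ^{r+1}$ to a finite sum $\sum_i\sigma_i(\phi_{i,+}+\phi_{i,-})$. On $Z_0$, solve $Lw_i=\phi_{i,\pm}$ with $\Pi w_i=0$. By Lemmas \ref{disc} and \ref{extension}, $w_i$ extends to $\tilde w_i\in\LL$ with $\Pi\tilde w_i=0$. The function $L\tilde w_i-\phi_{i,+}-\phi_{i,-}$ vanishes on $Z_0$, so it lies in $\JJ$. Since $\sigma_i$ is real and constant on fibers, multiplication by it commutes with $L$ and $\Pi$. By \eqref{newton},
\[U_{r+1}=U_r+w-\sum_i\sigma_i\tilde w_i\]
satisfies \eqref{approx}.

The ball $P$ has not been shrunk during this induction. By \eqref{hadamard} and Lemma \ref{existence}, $\norm{U_r}_1\leq C\abs p+C_r\abs t^\delta$, with $C$ independent of $r$. Choose $P$ at the outset so that $C\abs p<\eta/2$. Then, for each $r$, estimate \eqref{stability} applies once $\abs t$ is small, and gives $u-U_r=O(\abs t^{r\delta})$. Lemmas \ref{tempered} and \ref{summation} complete the proof.
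\stop

An external edge is a special case. Take coefficients independent of $y$, take $h_-=0$, and restrict to $Z_0$. The solution is then constant on the $y$-disc, and lies in $\LL^+$ on the $x$-disc. We include such discs among the necks below.

\subsection{Regularity on a family of closed curves}

We use two further results from \cite{reg}.

\begin{enumerate}
\item[(a)] There is $\delta'>0$ such that each $\Cu$ function on an edge chart that vanishes on edges is $O((\abs x+\abs y)^{\delta'})$ near $f$. This is Lemma 2.6 of \cite{reg} and the remark following it.
\item[(b)] For each exponential weight in $(0,1)$, $D\dbar(f)$ is Fredholm from weighted $W^{1,q}$ sections, with constants allowed at the edges, to weighted $L^q$ sections, where $q>2$. If $D\dbar(f)\phi$ is $\Cu$, then so is $\phi$. These are Lemmas 3.3 and 3.4 of \cite{reg}.
\end{enumerate}
By (b) and the hypothesis of Theorem \ref{parker}, the map
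\[\Lambda(\phi,\dot\lambda)=D\dbar(f)\phi-\sum\dot\lambda_iv_i\]
is an isomorphism both on $\Cu$ sections and on these weighted spaces.

\medskip
\noindent\emph{Proof of Theorem \ref{main}: }
Let $\beta$ be a finite list of base generators. Include those that occur in the equation, and all the allowed functions $t\ell_t^k$ and $\epsilon\ell_t^k$ for each node and each $\epsilon$ that occurs. Subtract constants so that $\beta(f)=0$. Where $\abs x$ is bounded below, the substitution $y=t/x$ makes each edge generator a smooth function of $x$ and $\beta$, and similarly where $\abs y$ is bounded below. We will treat $\beta$ as an independent variable, and find a smooth equation relating it to $\nu$.

Choose $\kappa\leq\delta'/4$. Applying (a) to $\epsilon$, at points with $\abs x=\abs y$, gives $\abs\epsilon\leq C\abs t^{2\kappa}$. So near $f$, the condition on $\epsilon$ in Theorem \ref{neck} holds wherever $t\neq0$.

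Multiplying $x$ and $y$ by a constant changes the logarithms by constants, and preserves $\LL_K$ and $I_K$. Over $f$, at $\nu=0$ and $\lambda=\lambda(f)$, the coefficients in Lemma \ref{local form} satisfy $A=0$ and $Q=0$, and $\partial_\nu A$ and $B$ are $O(\rho^2)$. So we may rescale until the necks $\abs x,\abs y\leq1$ avoid the marked points and the equation on each is small. Let $\Sigma$ be the compact bordered surface obtained from $f$ by removing the discs $\abs x<\frac12$ and $\abs y<\frac12$ at all edges. It is identified with a part of each nearby curve, and it overlaps the necks in annuli.

On the inner circle of such an annulus, let $\Pi'$ be the projection to the Fourier modes that $\Pi$ omits on the outer circle. Laurent series and the Cauchy transform show that $(\Db,\Pi,\Pi')$ is an isomorphism on the annulus, in H\"older spaces. By taking $c_0$ small, we arrange that
\begin{equation}\label{annulus}
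(D\dbar(f),\Pi,\Pi')\text{ is an isomorphism on each overlap annulus.}
\end{equation}

\emph{The equation on $\Sigma$.} Identify $Y$ over nearby curves with $Y$ over $f$ by projection. Then the equation on $\Sigma$ extends to a smooth quasilinear equation for $(v,\lambda,\beta)$, where $v\in C^{1,\alpha}(\Sigma,X)$ vanishes at the marked points and $\beta$ is independent. Its linearization in $(v,\lambda)$ at $(0,\lambda(f),0)$ is the restriction of $\Lambda$ to $\Sigma$. This has a bounded right inverse: extend a $C^\alpha$ section over $\Sigma$ to one supported away from the edges, apply $\Lambda^{-1}$, and use interior Schauder estimates. Let $\mathcal K$ be its kernel.

By the implicit function theorem, the nearby solutions are parametrized as $(v(p),\lambda(p),\beta)$, where $p=(\xi,\beta)$ and $\xi$ is near $0$ in $\mathcal K$. On a small ball $P$, each derivative of $v$ and $\lambda$ in $p$ is bounded. Apply interior Schauder estimates to $v$, and then to the linear equations satisfied by its $p$-derivatives. They show that $v$ is jointly smooth in $p$ and the point, with the required bounds, on compact subsets of the interior of $\Sigma$. These subsets include the circles $\abs x=1$ and $\abs y=1$.

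\emph{The equation on the necks.} On each neck, take the equation of Lemma \ref{local form} with the parameters $\lambda(p)$ and $\beta$, and the boundary data $h(p)=\Pi v(p)$. By Theorem \ref{neck}, its solution is $\Phi(g,p)$ with $\Phi$ smooth. On $\partial\Sigma$, write $g$ as a smooth function of the angle and $\beta$. We obtain a smooth map between Banach spaces,
\[G(\xi,\beta)=\Pi'\bigl(v(\xi,\beta)-\Phi(g,\xi,\beta)\bigr)\big|_{\partial\Sigma}\ \in\ \Pi'C^{1,\alpha}(\partial\Sigma).\]

Now let $f'$ be near $f$, and consider the solution $\nu$ of Theorem \ref{parker} over $f'$. Its restriction to $\Sigma$ is $v(\xi(f'),\beta(f'))$, for some $\xi(f')$ that tends to $0$ as $f'\to f$. The vertical derivatives of $\nu$ tend uniformly to $0$ as $f'\to f$, and they satisfy (a), with $\delta'>\delta$. Hence $\norm\nu_1\to0$ on each neck. By the uniqueness in Lemma \ref{existence}, $\nu=\Phi(g,\xi(f'),\beta(f'))$ on each neck. In particular,
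\begin{equation}\label{matching}
G(\xi(f'),\beta(f'))=0.
\end{equation}

\emph{Matching.} We show that $\partial_\xi G(0,0)$ is an isomorphism. For $(\dot v,\dot\lambda)\in\mathcal K$, let $w$ be the solution on the necks of $f$ of $\Lambda(w,\dot\lambda)=0$ and $\Pi w=\Pi\dot v$. Then $\partial_\xi G(0,0)$ sends $(\dot v,\dot\lambda)$ to $\Pi'(\dot v-w)$.

If this is zero, then $\dot v=w$ on the overlaps, by \eqref{annulus}. So $\dot v$ and $w$ together define an element of the kernel of $\Lambda$, and therefore $(\dot v,\dot\lambda)=0$.

For surjectivity, take any $\psi\in\Pi'C^{1,\alpha}(\partial\Sigma)$. Use \eqref{annulus} to solve $D\dbar(f)k=0$, $\Pi k=0$, $\Pi'k=\psi$ on the overlaps. Let $\chi$ equal $1$ near the inner circles and $0$ near the outer circles. The section $D\dbar(f)(\chi k)$ is smooth and supported in the interior of the overlaps. Extend it by zero, and solve $\Lambda(\phi,\dot\lambda)=-D\dbar(f)(\chi k)$. Put $\dot v=\phi+\chi k$ on $\Sigma$, and $w=\phi-(1-\chi)k$ on the necks. Both solve the homogeneous equation with this $\dot\lambda$, and $\dot v-w=k$ on the overlaps. Hence $\Pi w=\Pi\dot v$ and $\Pi'(\dot v-w)=\psi$.

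The implicit function theorem and \eqref{matching} now give a smooth map $\Xi$ with $\xi(f')=\Xi(\beta(f'))$ for $f'$ near $f$. Consequently
\[\lambda=\lambda(\Xi(\beta),\beta),\qquad \nu=v(\Xi(\beta),\beta)\text{ on }\Sigma,\qquad \nu=\Phi(g,\Xi(\beta),\beta)\text{ on the necks}.\]
These formulae exhibit $\nu$ and $\lambda$ as functions of class $\LL_K$.
\stop

\section{The logarithmic terms}\label{logs}

\subsection{The first logarithm}

\begin{lemma}\label{jump}
Let $u=\Phi(x,y,t\ell_x,t\ell_y)$, with $\Phi$ a smooth map to an almost complex manifold, and suppose that $u$ is $J$-holomorphic on each $Z_t$. Let $a$ and $b$ be the derivatives of $u|_{Z_0}$ at the node along the real $x$ and $y$ axes. At fixed $x\neq0$, or at fixed $y\neq0$,
\[u=u_\pm+W_\pm(t\log\abs t)+O(\abs t),\]
where $W_\pm(\sigma)$ is real-linear in $\sigma$ and smooth on the whole disc. Moreover,
\[W_-(\sigma)(0)-W_+(\sigma)(0)=\tfrac12N(a,\sigma b).\]
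\end{lemma}

\pf The statement does not depend on coordinates in the target, so assume that $u(0)=0\in\mathbb C^n$ and $J(0)=i$. Let $\Phi_3$ and $\Phi_4$ be the real-linear derivatives of $\Phi$ in its last two arguments. At fixed $x$, we have $t\ell_x=O(\abs t)$ and $t\ell_y=2t\log\abs t+O(\abs t)$. So the expansion holds with
\[W_+(\sigma)=2\Phi_4(x,0,0,0)\sigma,\qquad W_-(\sigma)=2\Phi_3(0,y,0,0)\sigma.\]

Define the matrix $Q(z)$ by $J(v+Q\bar v)=i(v-Q\bar v)$. Then $Q(0)=0$, and the equation is $\Db u=Q(u)\Db\bar u$. Write the linear part of $Q$ as $Q'(z)+Q''(\bar z)$, with $Q'$ and $Q''$ complex-linear. To first order, $Jv=iv-2iQ\bar v$. For constant vectorfields,
\[N(v,w)=(\partial_{Jv}J-J\partial_vJ)w-(\partial_{Jw}J-J\partial_wJ)v,\]
so at the origin
\begin{equation}\label{NQ}
N(v,w)=-4\bigl(Q''(\bar v)\bar w-Q''(\bar w)\bar v\bigr).
\end{equation}

The equation in degree $1$ shows that the linear part of $u$ is $ax+by$. In degree $2$, compare the multiples of $t=xy$ and $\bar t=\bar x\bar y$. The operator $\Db$ applied to a polynomial in $x,\bar x,y,\bar y$ produces no such term. So the left side contributes $(\Phi_3(0)-\Phi_4(0))t$. The right side, in degree $2$, is
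\[\bigl(Q'(ax+by)+Q''(\bar a\bar x+\bar b\bar y)\bigr)(\bar a\bar x-\bar b\bar y).\]
This contains no multiple of $t$, and by \eqref{NQ} the coefficient of $\bar t$ is $\frac14N(a,b)$. Hence $2(\Phi_3(0)-\Phi_4(0))\sigma=\frac12\bar\sigma N(a,b)=\frac12N(a,\sigma b)$.
\stop

A model case is $(x,y)\mapsto(x,y,-\bar t\ell_x)$, which solves $\Db u_1=\Db u_2=0$ and $\Db u_3=\bar u_1\Db\bar u_2$. In the target coordinates $(z_1,z_2,e^{z_3})$, every power of $\bar t\ell_x$ appears. So the bound $k\leq a+b$ after Corollary \ref{smooth data} is attained in every order.

\medskip
\noindent\emph{Proof of Theorem \ref{nijenhuis}: }
By Corollary \ref{smooth data}, $\lambda$ and the restriction of $\nu$ away from the node are smooth functions of $t$ and $t\log\abs t$. This gives the expansion of $\nu$, and an expansion $\lambda=\lambda(f)+\lambda'(t\log\abs t)+O(\abs t)$. The coefficients of the equation are smooth in $t$. Comparing the terms of size $\abs t\log\abs t$ gives
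\[D\dbar(f)W(\sigma)=\sum\lambda'_i(\sigma)v_i.\]
Near the node, apply Lemma \ref{jump} to $\mathcal F\circ\nu$. Since $\hat f$ is smooth, and the fiber derivative of $\mathcal F$ along the zero section is the identity, this shows that $W(\sigma)$ is smooth on the normalization and has the stated jump. Two sections with these properties differ by a section that is continuous at the node and is sent into $V(f)$ by $D\dbar(f)$. Such a section is zero.
\stop

\noindent\emph{Proof of Corollary \ref{not smooth}: }
For $\sigma\neq0$, the section $W(\sigma)$ is zero exactly when $N(a,b)=0$. This proves the first claim. Suppose that $N(a,b)\neq0$, and that $t(\tau)=c\tau^k+O(\tau^{k+1})$ with $c\neq0$. Then $\nu=kW(c)\tau^k\log\abs\tau+O(\abs\tau^k)$, which is not $C^k$.

For the example, take the curves $\{xy=t\}\subset\mathbb{CP}^1\times\mathbb{CP}^1$, the reference family $\hat f=[x:y:1]$ in $\mathbb{CP}^2$, and the four marked points $x=2,3$ and $y=2,3$. The nodal curve $f$ is the union of the coordinate axes. Define $J$ in the affine chart by
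\[Q(z)\bar v=c\,\chi(z)\,\bar z_1\bar v_2\,e_1,\]
where $\chi$ is a compactly supported cutoff function equal to $1$ near $0$. For small $c$, $J$ is tamed by the Fubini--Study form. Both axes remain holomorphic, and \eqref{NQ} gives $N(e_1,e_2)=-4ce_1$.

When $c=0$, the tangent bundle on each line, twisted down by the two marked points, is $\mathcal O\oplus\mathcal O(-1)$. It has no first cohomology, and its sections are tangent to the line. The two tangent directions at the node are independent, so $D\dbar(f)$ is an isomorphism. The same holds for small $c\neq0$, and Theorem \ref{nijenhuis} applies with $V=0$.

Finally, add a fifth marked point at which $W(1)\neq0$. Choose a smooth $V$ of rank $4$, supported away from the node, complementary to the new image of $D\dbar(f)$. Let $W'$ and $\lambda'$ be the logarithmic coefficients for the new problem. If $\lambda'(1)$ were zero, then uniqueness for the four-point problem would give $W'(1)=W(1)$. This is impossible, because $W'(1)$ vanishes at the fifth point. So $\lambda$ is not Lipschitz at $t=0$.
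\stop

\subsection{Boundary values of necks}

\noindent\emph{Proof of Theorem \ref{cauchy data}: }
Translate so that $q=0$, and suppose that $\mathcal N$ is a $C^1$ submanifold near the origin. For a triple in $\mathcal N$, let $m$ be the mean of its boundary value on $\abs y=1$ minus the mean on $\abs x=1$. This is the restriction of a continuous linear map on the ambient space.

We first show that $m$ vanishes on $T_0\mathcal N$, by a standard averaging argument. Let $\langle u\rangle(s)$ be the mean of $u$ over a circle. Averaging $\partial_su+J(u)\partial_\theta u=0$ gives
\[\partial_s\langle u\rangle=-\bigl\langle\bigl(J(u)-J(\langle u\rangle)\bigr)\partial_\theta u\bigr\rangle.\]
By the Poincar\'e inequality, the right side is bounded by $C\int\abs{\partial_\theta u}^2d\theta$. So $\abs m$ is bounded by a constant times the energy of $u$. By taming and Stokes' theorem, the energy is at most $C\norm{u|_{\partial Z_t}}_{H^{1/2}}^2$. These estimates are uniform in $t$, and hold for $t=0$. Hence $m$ is quadratically small on $\mathcal N$, and vanishes on $T_0\mathcal N$.

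Now choose linear coordinates with $J(0)=i$, and vectors $a,b$ with $N(a,b)\neq0$. The equation $\Db u=Q(u)\Db\bar u$ is small. Apply Theorem \ref{neck} with $K=0$, a real parameter $c$, and boundary data $h=(cax,cby)$. Let $u_{c,t}$ be the solution, and let $W_c$ be the coefficient of $t\log t$ for $t>0$ given by Lemma \ref{jump}. Then
\[\frac{(t,u_{c,t}|_{\partial})-(0,u_{c,0}|_\partial)}{t\log t}\longrightarrow(0,W_c|_\partial)\qquad\text{as }t\to0^+.\]
So $(0,W_c|_\partial)$ is tangent to $\mathcal N$ at $(0,u_{c,0}|_\partial)$.

On each disc, $W_c$ is smooth in $c$ and solves a linear equation whose operator is $\Db+O(c)$. It satisfies $\Pi W_c=0$. Since $u_{c,0}=c(ax+by)+O(c^2)$, its jump at the node is $\frac12c^2N(a,b)+O(c^3)$. A pair of holomorphic functions annihilated by $\Pi$ is zero on the $x$-disc and constant on the $y$-disc. Applying this to the Taylor coefficients of $W_c$ in turn shows that $c^{-2}W_c$ converges to $0$ on the $x$-disc, and to $\frac12N(a,b)$ on the $y$-disc.

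Tangent spaces of a $C^1$ submanifold vary continuously, so $(0,0,\frac12N(a,b))$ lies in $T_0\mathcal N$. But $m$ does not vanish on this vector, which is a contradiction.
\stop

\subsection{The class $\LL_1$ is needed for general smooth equations}\label{L1 sharp}

Use the curves $\{xy=t\}\subset\mathbb{CP}^1\times\mathbb{CP}^1$ again, with one marked point and a trivial bundle $X$. The standard $\dbar$ operator is then an isomorphism. Add a real parameter $c$ to the base, and consider an equation for $\nu\in\mathbb C^3$ which near the node is
\[\Db\nu_1=cx,\qquad\Db\nu_2=cy,\qquad\Db\nu_3=\bar\nu_1\Db\bar\nu_2.\]
Cut off the first two right sides away from the node. This equation has the form \eqref{star} with smooth coefficients, and Theorem \ref{parker} applies at $c=t=0$ with $V=0$.

By Corollary \ref{smooth data}, the solution has an expansion at the node. In degree $1$, the equation forces the terms $cx\ell_x$ in $\nu_1$ and $-cy\ell_y$ in $\nu_2$, and allows no other logarithms in these components. Let $\bar t\,R(\ell_x,\ell_y)$ be the multiple of $\bar t$ in the degree $2$ part of $\nu_3$. The multiple of $t$ in the degree $2$ part of $\nu_2$ is annihilated by both $\D$ and $\Db$, so it contributes nothing to $\Db\bar\nu_2$. The third equation therefore gives
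\[(\partial_{\ell_x}-\partial_{\ell_y})R=c^2\ell_x\ell_y+\text{terms of lower degree}.\]
For $c\neq0$, the polynomial $R$ is cubic. So the bounds $K=1$ and $2K+1=3$ in \eqref{gens} are both attained.

Finally, make the base change $t=\zeta^2$, and take a scalar equation which is $\Db\nu=\zeta$ near the node. The means of $\nu$ over the two boundary circles of the neck differ by exactly $\zeta\ell_t$. This is not Lipschitz in $\zeta$, whereas each $t\ell_t^k$ is. So the generators involving $\epsilon$ cannot be omitted either.

\end{document}
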